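\documentclass[aip,jcp,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kT}{k_{\rm B}T}
\newcommand{\eb}{\bar{\epsilon}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Ion solvation across an interface: Finite size corrections for
any solute position and any local structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Free energies of ions computed in periodic liquid slabs carry large
finite size errors. The correction of Cox and Geissler
[J. Chem. Phys. \textbf{148}, 222823 (2018)] removes most of this
error inside the liquid, but fails when the ion leaves the liquid and
deforms its surface. Here we derive a correction that holds at the
interface and on both sides of it. A dielectric continuum with planar
boundaries is assumed only outside a sphere of radius $R$ containing
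the solute. Inside, structure and response are arbitrary. We show that
this local structure enters through one measurable number, the mean
dipole of the cell, and we bound the remaining error explicitly. The
bound is of order $(R/L)^3$ for lateral period $L$, and this order is
sharp. No correction based on the ion's position alone can do better
than $L^{-2}$. When capillary waves are added, the simulated density
profile is a Gaussian convolution of an intrinsic one, and it is the
intrinsic profile that has a useful thermodynamic limit. The results
are analytical and have not been tested against simulation.
\end{abstract}

\maketitle

\section{Introduction}

Ions near liquid surfaces are usually simulated in periodically
repeated slabs a few nanometers across, while the quantity wanted is
the free energy of one ion at one macroscopic interface. Coulomb
forces make the difference large. For bulk solutions the remedy is
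well established: the long-wavelength response is described by
dielectric continuum theory (DCT), and its size dependence is
subtracted \cite{Hummer,Figueirido,HM}.

Cox and Geissler (CG) extended this approach to slabs \cite{CG}. For
a charge $q$ in a slab of thickness $w$ and dielectric constant
$\epsilon$, in a cell of cross section $A$ and height $L_z$, they
obtained
\begin{equation}
\Delta F_{\rm CG}=\frac q2\,\frac{\epsilon-1}{\epsilon}
\left[\phi_{\rm wig}-\frac{\pi q\,(L_z-w)^3}{3AL_z^2}\right]
+q\,\Delta\phi_{\rm neut}.
\label{eq:CG}
\end{equation}
Here $\phi_{\rm wig}$ is the Wigner potential of the cell, and
$\Delta\phi_{\rm neut}$ refers potentials to the vapor. The derivation
takes the size-dependent part of the polarization surface charge to be
uniform. The result does not depend on the ion's position, and free
energy profiles on the liquid side have been regarded as nearly
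independent of system size \cite{CG,Cox2020}. CG found that
Eq.~\ref{eq:CG} fails outside the liquid, and left the position
dependence there as an open problem. The difficulty is that a
departing ion pulls a finger of solvent with it
\cite{Benjamin,Loche}, so that the boundary is not planar and the
response is not linear.

Parts of this problem have been treated elsewhere. The dependence of
the energy on $L_z$ is known exactly, up to exponentially small terms
\cite{YB,Ballenegger,Rutter}, and the neutralizing background is known
to bias ion positions in inhomogeneous media \cite{Hub}. Lateral
periodicity is harder. The closest work concerns charged defects at
solid surfaces, where one solves Poisson's equation for a model charge
in a laterally uniform dielectric profile and adjusts the model
against the computed potential \cite{Komsa,Vinichenko,Freysoldt}. For
metal electrodes, energies are extrapolated to infinite area using
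changes in surface dipole or work function \cite{Chan,Hormann}. The
use of a computed dipole below has its precedent in these schemes. To
our knowledge, none of them controls the error when the surroundings
of the charge differ arbitrarily from the planar model, as they do at
a fluctuating liquid surface.

Our aim is to supply such a result, an interfacial counterpart of the
Makov--Payne expansion \cite{MP} with a bound on its remainder. We
keep the premise that DCT holds at long range, but assume nothing
about the solute's neighborhood (Sec.~\ref{sec:model}). In
Sec.~\ref{sec:response} we derive an exact expression for the finite
size error, and in Sec.~\ref{sec:slabs} we evaluate it for a slab. For
an ion near the interface in a square cell with $A=L^2$ and
$L_z\to\infty$, the outcome is
\begin{equation}
\Delta F=\Delta F_{\rm CG}+\frac{\epsilon-1}{\epsilon+1}
\left[\frac{1.950\,q^2}{\epsilon L}
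+\frac{2\pi q}{A}\Big(\langle M\rangle-\frac{qw}{2\epsilon}\Big)\right]
+O(L^{-3}),
\label{eq:headline}
\end{equation}
where $M$ is the dipole of the cell about the slab's midplane, and a
term exponentially small in $w/L$ is omitted.
Section~\ref{sec:capillary} adds capillary waves, and
Sec.~\ref{sec:bulk} connects the results to bulk solvation. The
limits of the model are discussed in Sec.~\ref{sec:discussion}.

\section{Model and methods}
\label{sec:model}

The liquid occupies $-w<z<0$ in a cell of volume $v=AL_z$. Lateral
lattice vectors are denoted by $\mbf b$ and reciprocal vectors by
$\mbf k$. We use Gaussian units, with $\beta=1/\kT$ and
$a=(\epsilon-1)/(\epsilon+1)$.

We first remove the periodicity along $z$, by a known argument that
holds for any point charge model. With lateral periodicity alone,
charges interact through \cite{Parry}
\begin{equation}
\psi(\mbf r)=\frac{2\pi}{A}\Big[-|z|+\sum_{\mbf k\ne0}
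\frac{e^{i\mbf k\cdot\mbf r-k|z|}}{k}\Big]
=\frac1r+\xi+\sum_{\mbf b\ne0}
\Big(\frac1{|\mbf r+\mbf b|}-\frac1b\Big),
\label{eq:psi}
\end{equation}
where $\pm\mbf b$ are summed together and $\xi=-3.900265/L$
\cite{Bonsall}. The tin foil Ewald potential exceeds $\psi$ by
$\pi L_z/3A+2\pi z^2/v$, apart from terms exponentially small in the
ratio of the vacuum gap to $L$ \cite{Ballenegger}. Summing over pairs
gives
\begin{equation}
U^{\rm 3D}-\tfrac12q\phi_{\rm wig}
=U^{\rm 2D}-\tfrac12q^2\xi+\frac{2\pi}{v}\,(qQ-M^2),
\label{eq:gap}
\end{equation}
with $M=\sum_jq_j(z_j+w/2)$ and $Q=\sum_jq_j(z_j+w/2)^2$ summed over
solute and solvent. Let $F^{(\mbf L)}$ be the simulated free energy,
with the Wigner self-energy removed as in Ref.~\onlinecite{CG}, and
let $F_L$ be the free energy for $U^{\rm 2D}$. Thermodynamic
integration in $\lambda=1/L_z$ yields
\begin{equation}
F^{(\mbf L)}=F_L-\tfrac12q^2\xi+J,\qquad
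J=\frac{2\pi}{A}\int_0^{1/L_z}\!\dd\lambda\,
\langle qQ-M^2\rangle_\lambda .
\label{eq:J}
\end{equation}
If the last term of Eq.~\ref{eq:gap} is canceled during the simulation
\cite{YB,Ballenegger}, then $J=0$.

It remains to relate $F_L$ to the free energy $F_\infty$ of a single
solute near a semi-infinite liquid. For this we use the familiar
device of an explicit region embedded in a continuum \cite{Beglov}.
The solute lies inside a sphere of radius $R<\min(L,w)/2$, centered at
height $z_c$, which we call the \emph{core}. Outside the core and its
replicas, the liquid is a dielectric with planar faces. We allow two
placements, labeled by a number $\nu$ that will appear in the error
bound:
\begin{equation}
\begin{array}{ll}
\nu=1\ \text{(on the interface)}: & z_c=0;\\
\nu=2\ \text{(within one phase)}: & |z_c|\ge2R,\quad z_c\ge-w/2 .
\end{array}
\end{equation}
The first covers an ion crossing the surface, together with the
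deformation it causes. The second covers a solvated ion in the liquid
or a cluster in the vapor.

A configuration $X$ of the core specifies a charge density $\rho$ of
total charge $q$, any bounded permittivity $\epsilon_X(\mbf r)\ge1$,
and any additional energy $H_0(X)$. Explicit molecules correspond to
point charges with $\epsilon_X=1$, their self-energies being dropped.
A continuum cavity or finger corresponds to a nonuniform
$\epsilon_X$. We write $U_L(X)$ and $U_\infty(X)$ for the
electrostatic energies of the periodic and macroscopic systems, and
define
\begin{equation}
e^{-\beta F_L}=\int\!\dd X\,e^{-\beta[H_0(X)+U_L(X)]},
\end{equation}
and likewise $F_\infty$. The integral may be restricted in any way,
for example to a fixed solute height. Since $H_0$ is arbitrary, the
response to the solute can be nonlinear and charge asymmetric. A
permanent dipole layer on the faces needs no separate treatment. It
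equals a complete layer, which shifts the liquid's potential
identically in both systems, plus fixed charges in the core.

\section{Correcting free energies at arbitrary solute position}

\subsection{Dielectric response of an arbitrary core}
\label{sec:response}

Let $\eb(z)$ equal $\epsilon$ for $z<0$ and 1 for $z>0$. Let
$C_{\ell m}$ be real spherical harmonics about the core's center, with
mean square $1/(2\ell+1)$. For $\nu=2$ we set
$Y_{\ell m}=C_{\ell m}/\sqrt{\eb(z_c)}$. For $\nu=1$ we set
\begin{equation}
Y_{\ell m}=\begin{cases}
C_{\ell m}/\alpha_+, & \ell+m\ \text{even},\\
C_{\ell m}/(\alpha_-\eb), & \ell+m\ \text{odd},
\end{cases}
\qquad \alpha_+^2=\frac{\epsilon+1}{2},\quad
\alpha_-^2=\frac{\epsilon+1}{2\epsilon}.
\label{eq:basis}
\end{equation}
On the plane $z=0$ the even harmonics have no normal derivative and
the odd ones vanish. Both $r^\ell Y_{\ell m}$ and
$r^{-\ell-1}Y_{\ell m}$ therefore obey the dielectric boundary
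conditions. The $Y_{\ell m}$ are complete and orthogonal with weight
$\eb$, and the mean of $\eb Y_{\ell m}^2$ is $1/(2\ell+1)$. In this
basis the interface can be handled like a uniform medium.

Just outside the core, the potential is
\begin{equation}
\phi=R^{-1/2}\sum_{\ell m}\Big[p_{\ell m}(R/r)^{\ell+1}
+f_{\ell m}(r/R)^\ell\Big]Y_{\ell m}.
\label{eq:expansion}
\end{equation}
The vector $f$ describes the potential arriving from outside, and $p$
collects the core's multipoles. Specifically,
$p_{\ell m}=R^{-\ell-1/2}\int\tilde\rho\,r^\ell Y_{\ell m}$, where the
effective source $\tilde\rho=-\nabla\cdot(\eb\nabla\phi)/4\pi$ is
confined to the core and has total charge $q$.

We now show that the response of $p$ to $f$ is bounded, whatever the
core contains. Let $\phi_u$ solve
$\nabla\cdot(\epsilon_X\nabla\phi_u)=0$ in the core, with boundary
values $R^{-1/2}\sum u_{\ell m}Y_{\ell m}$. Define a matrix $\Lambda$
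and a vector $j$ by
\begin{equation}
u\cdot\Lambda u'=\frac1{4\pi}\int_{\rm core}\!\epsilon_X
\nabla\phi_u\cdot\nabla\phi_{u'},\qquad
j\cdot u=\int_{\rm core}\!\rho\,\phi_u .
\end{equation}
$\Lambda$ is symmetric and nonnegative, and it annihilates constant
potentials. The actual boundary values are $u=p+f$. By Green's
identity, continuity of the normal displacement at $r=R$ reads
\begin{equation}
(\Lambda u-j)_{\ell m}
=\frac{\ell f_{\ell m}-(\ell+1)p_{\ell m}}{2\ell+1}
=(f-Du)_{\ell m},
\end{equation}
where $D$ is diagonal with entries $(\ell+1)/(2\ell+1)$. Solving for
$u$ gives
\begin{equation}
p=p_0+Sf,\qquad p_0=(\Lambda+D)^{-1}j,\qquad S=(\Lambda+D)^{-1}-1 .
\label{eq:S}
\end{equation}
Because $\Lambda+D\ge1/2$, the symmetric matrix $S$ has operator norm
$\|S\|\le1$. It also annihilates constant potentials, for which $D=1$.

The energy $\frac12\int\rho\phi$ equals its value in a grounded sphere
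plus $\frac12j\cdot u$. It is therefore
$U=U_0(X)+\frac12p_0\cdot f$, where $U_0$ does not depend on the
surroundings. The surroundings fix $f=Kp$. Here $K$ is the symmetric
matrix representing their Green's function, less its singular part
$\sum r_<^\ell r_>^{-\ell-1}Y_{\ell m}Y_{\ell m}'$.

To compare the two systems, write $\Delta K=K_L-K_\infty$.
Equation~\ref{eq:S} gives two expressions for $p_0$,
\begin{equation}
p_0=p_\infty-SK_\infty p_\infty=p_L-SK_Lp_L .
\label{eq:two}
\end{equation}
We insert the first into $U_L$ and the second into $U_\infty$. The
terms containing $S$ cancel, leaving
$U_L-U_\infty=\frac12p_\infty\cdot\Delta Kp_L$.
Equation~\ref{eq:two} also gives $p_L-p_\infty=S_\infty\Delta Kp_L$,
with the symmetric matrix $S_\infty=(1-SK_\infty)^{-1}S$. Hence
\begin{equation}
U_L-U_\infty=\tfrac12\,p_L\cdot\Delta Kp_L
-\tfrac12\,(\Delta Kp_L)\cdot S_\infty(\Delta Kp_L).
\label{eq:identity}
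\end{equation}
This identity is exact. For $\nu=1$ we have $K_\infty=0$, and for
$\nu=2$ we have $\|K_\infty\|\le3/8$ (Appendix~\ref{app:bounds}). In
either case $\|S_\infty\|\le\nu$.

\subsection{Application to a laterally periodic slab}
\label{sec:slabs}

Define the electrical height $\zeta(z)=z/\eb(z)$, with
$\zeta_c=\zeta(z_c)$, and the lattice function
\begin{equation}
\Phi(s)=\frac{2\pi}{A}\sum_{\mbf k\ne0}\frac{e^{-ks}}{k}-\frac1s
=\xi+\frac{2\pi s}{A}+\sum_{\mbf b\ne0}
\Big(\frac1{\sqrt{b^2+s^2}}-\frac1b\Big).
\label{eq:Phi}
\end{equation}
Appendices~\ref{app:green} and~\ref{app:bounds} show that, within the
core, the periodic and macroscopic Green's functions differ by
\begin{equation}
G_L-G_\infty=\Gamma(z_c)
-a\,\Phi'(2|z_c|)\,(\zeta+\zeta'-2\zeta_c)+G_{\rm rest},
\label{eq:split}
\end{equation}
where $\zeta'=\zeta(z')$ and
\begin{equation}
\Gamma(z)=\frac{\xi-a\,{\rm sgn}(z)\,\Phi(2|z|)}{\eb(z)}
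-\frac{\epsilon-1}{\epsilon}\,\frac{\pi w}{A}.
\label{eq:Gamma}
\end{equation}
The first term of $\Gamma$ is continuous at $z=0$, where its value is
$2\xi/(\epsilon+1)$. The matrix of $G_{\rm rest}$ has norm at most
\begin{equation}
\kappa=\frac{2\nu c_3(R/L)^3}{1-2R/L}+\kappa_w,\qquad
\kappa_w=\frac{4\pi R}{A}\sum_{\mbf k\ne0}
\frac{\cosh2kR}{k\,(e^{kw}-1)},
\label{eq:kappa}
\end{equation}
with $c_3=\sum_{\mbf b\ne0}(L/b)^3=9.0336$. The contribution
$\kappa_w$ of the lower face is of order $(R/L)e^{-2\pi w/L}$. Orders
in $L$ quoted below refer to fixed $R$ and
$w/L\ge\pi^{-1}\ln(L/R)$, so that $\kappa=O(L^{-3})$.

The explicit terms in Eq.~\ref{eq:split} involve only two moments of
$\tilde\rho$: its charge $q$ and the dipole
$\mu=\int\tilde\rho\,\zeta$. The latter can be measured without
reference to the core, because (Appendix~\ref{app:green})
\begin{equation}
\mu=M-\frac{qw}{2\epsilon}.
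\label{eq:mu}
\end{equation}
In the model, $M$ includes the polarization charge of the continuum.

Let $\cE=aq\,\Phi'(2|z_c|)$, which equals $2\pi aq/A$ on the
interface. Let $W=\frac12|p_L|^2$, an energy that measures the field
leaving the core. The first term of Eq.~\ref{eq:identity} is then
$\frac12q^2\Gamma-\cE(\mu-q\zeta_c)$, to within $\kappa W$. In the
second term, $\Delta Kp_L$ has three parts. One is a constant
potential, which $S_\infty$ annihilates. Another is the potential
$-\cE(\zeta-\zeta_c)$. It is a multiple of $rY_{10}$, with amplitude
at most $|\cE|R^{3/2}$ because $\alpha_-\le1\le\eb$. The last has norm
at most $\kappa\sqrt{2W}$. We conclude that for every configuration of
the core,
\begin{equation}
\boxed{\begin{aligned}
U_L-U_\infty&=\tfrac12q^2\Gamma(z_c)-\cE\,(\mu-q\zeta_c)+\cR,\\
|\cR|&\le(\kappa+2\nu\kappa^2)\,W+\nu\,\cE^2R^3 .
\end{aligned}}
\label{eq:main}
\end{equation}
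The coefficient $\kappa$ depends neither on $\epsilon$ nor on $X$.
Moreover $W$ stays finite as $L$ grows, since
$p_L-p_\infty=S_\infty\Delta Kp_L$ implies
$(1-\nu\kappa)|p_L|\le|p_\infty|+\nu|\cE|R^{3/2}$.

To pass to free energies, put $\delta U=U_L-U_\infty$ and consider the
energy $H_0+U_\infty+s\,\delta U$. Its free energy has first
derivative $\langle\delta U\rangle_s$ and second derivative
$-\beta\,{\rm Var}_s\,\delta U$. Integration by parts gives
\begin{equation}
F_L-F_\infty=\langle\delta U\rangle
+\beta\int_0^1\!\dd s\,s\,{\rm Var}_s\,\delta U,
\end{equation}
where the unlabeled average is taken in the laterally periodic system.
Combining this with Eq.~\ref{eq:J}, we obtain the correction
$\Delta F=F_\infty-F^{(\mbf L)}$:
\begin{equation}
\boxed{\Delta F=-J+\tfrac12q^2\,[\xi-\Gamma(z_c)]
+\cE\,(\langle\mu\rangle-q\zeta_c)+O(L^{-3}).}
\label{eq:DF}
\end{equation}
Let $W_*$ and $\cR_*$ be the largest values of $W$ and $|\cR|$ over
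the allowed configurations, which we take to be finite. Since
$(\mu-q\zeta_c)^2\le2R^3W$, the error in Eq.~\ref{eq:DF} is at most
\begin{equation}
\cR_*+\beta\,(2\cE^2R^3W_*+\cR_*^2).
\end{equation}
For $z_c=0$, the radius $R$ appears only in this bound and need not be
chosen to apply the correction. As $L_z\to\infty$,
$\Delta F_{\rm CG}$ tends to
$\frac12q^2(1-1/\epsilon)(\xi+\pi w/A)$. Subtracting this from
Eq.~\ref{eq:DF} at $z_c=0$ leaves
$-aq^2\xi/2\epsilon+2\pi aq\langle\mu\rangle/A$, which is
Eq.~\ref{eq:headline}.

The order of the remainder is sharp. For a bare charge at height
$0<z\ll R$, the energy difference is $\frac12q^2\Gamma(z)$, apart from
the lower face's contribution. Expanding Eq.~\ref{eq:Phi} gives
$\cR\simeq ac_3q^2z^2/L^3$. For $\epsilon\to\infty$ we have
$W\simeq q^2z^2/R^3$, so the leading term of the bound is only twice
the true error.

The dipole cannot be replaced by a function of the ion's position.
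Again take $\epsilon\to\infty$. A bare ion at height $z$ has $\mu=qz$,
whereas an ion at the same height, enclosed in a finger attached to
the liquid, has $\mu\to0$. By Eq.~\ref{eq:main} their finite size
errors differ by $2\pi q^2z/A+O(L^{-3})$. A correction that treats
them alike is wrong at order $L^{-2}$ for at least one of them. For
$q=e$, $z=5$\,\AA{} and $L=31.1$\,\AA{} at 298\,K, the difference is
$18\,\kT$.

The dipole term can also be removed during the simulation. Because $q$
is fixed, the second term of Eq.~\ref{eq:split} acts on the core
exactly as an external potential $-\cE\zeta$, up to a constant. A
uniform applied field $E_z$ produces the potential $-E_z\zeta$ in the
planar slab. Applying $E_z=-\cE$ to all charges therefore cancels this
term, and Eq.~\ref{eq:main} then holds with $\cE=0$, up to a constant
independent of $X$. All relative Boltzmann weights of the core then
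converge as $L^{-3}$. For a core on the interface the required field
is $-2\pi aq/A$, regardless of the ion's height.

\subsection{Size dependence due to capillary waves}
\label{sec:capillary}

A liquid surface also bends on scales larger than the core. The
resulting broadening is well known for density profiles \cite{BLS} and
for colloids \cite{Lehle}, and it motivates the use of intrinsic free
energy profiles \cite{Darvas}. Here we show how it combines with
Eq.~\ref{eq:DF} for an arbitrary core.

Take $\nu=1$, and give the surface outside the core a height $h(x,y)$
with energy $\frac\gamma2\int|\nabla h|^2$. On the core's rim write
$h=h_0+g(\theta)$, where $g$ has zero mean. We include $g$ in $X$, and
measure all heights in the core from $h_0$, including the solute's
intrinsic height $Z$. We assume that $H_0$, $U_L$ and $\mu$ depend on
$X$ alone. This neglects the electrostatic effect of the deformation
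outside the core.

Outside the rim, decompose $h=h_0+h_g+\eta$. Here $h_g$ is the
periodic harmonic function equal to $g$ on the rim, and $\eta$
vanishes there. The cross term in the energy integrates to zero, so
$\eta$ is a Gaussian field independent of $X$. Fixing the liquid's
volume requires $Ah_0+\mathcal V+\int\eta=0$, where $\mathcal V(X)$ is
the core's excess volume plus $\int h_g$. The solute's height above
the mean surface is thus
\begin{equation}
z=Z-\frac{\mathcal V}{A}-\frac1A\int\eta .
\end{equation}
The last term is independent of the others. The Boltzmann weights
$P_L$ of $z$ and $\tilde P_L$ of $Z-\mathcal V/A$ therefore satisfy
\begin{equation}
P_L(z)=\int\!\dd z'\,
\frac{e^{-(z-z')^2/2\sigma_L^2}}{\sqrt{2\pi\sigma_L^2}}\,
\tilde P_L(z'),\qquad
\sigma_L^2=\frac{\kT}{2\pi\gamma}\Big[\ln\frac LR-1.3105
+O\Big(\frac{R^2}{L^2}\Big)\Big].
\label{eq:conv}
\end{equation}
The variance is computed in Appendix~\ref{app:cap}. We also show there
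that $\mathcal V$ remains bounded, and that the rim energy
$\frac\gamma2\int|\nabla h_g|^2$ differs from its macroscopic value by
a fraction at most $8R^2/(L^2-4R^2)$.

Absorbing the rim energy into $H_0$, we see that Eq.~\ref{eq:DF}
applies to the free energy at fixed $Z$. The only additional error is
at most this fraction of the largest rim energy, a capillary term of
order $L^{-2}$. The intrinsic profile therefore has a thermodynamic
limit, whereas the profile in $z$ is progressively washed out.

Where the intrinsic profile has a constant slope $F'$ over several
$\sigma_L$, the convolution lowers the free energy by
$\beta\sigma_L^2F'^2/2$. For $\gamma=63$\,mN/m and $F'=2\,\kT$/\AA,
this amounts to $1.4\,\kT$ for each doubling of $L$. Even a perfect
electrostatic correction should thus fail to collapse profiles
measured from the slab's center. Convolution preserves total weight,
however, so the integrated weight of an adsorbed state contains no
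such logarithm.

\subsection{Connecting interfacial and bulk results}
\label{sec:bulk}

A core on the midplane can be compared directly with one in an
unbounded liquid. The derivation of Eq.~\ref{eq:main} is unchanged,
with $K_\infty=0$, $\nu=1$, $\cE=0$ and
$\Gamma=\xi/\epsilon-(1-1/\epsilon)\pi w/A$
(Appendices~\ref{app:green} and~\ref{app:bounds}). The resulting
correction is the $L_z\to\infty$ limit of Eq.~\ref{eq:CG}, now with an
error bound.

At the midplane, Eq.~\ref{eq:CG} therefore already yields the
\emph{bulk} free energy when $\kappa$ is small. CG added a further
correction for the thickness of a laterally infinite slab. That energy
comes from wavelengths longer than $w$, which a cell with $L\lesssim w$
does not contain, so within DCT it should not be added. We cannot say
what caused the offset that it removed in their simulations.

It follows that the term added to $\Delta F_{\rm CG}$ in
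Eq.~\ref{eq:headline} is the electrostatic correction to the
adsorption free energy. For $q=e$, $\epsilon=71$ and $L=31.1$\,\AA, it
is $0.5\,\kT$, plus $3.5\,\kT$ per $e$\,\AA{} of $\langle\mu\rangle$.
Any part of $\langle\mu\rangle$ that is even in $q$, such as a dipole
created by the cavity, gives errors of opposite sign for cations and
anions.

Finally, existing simulations at finite $L_z$ can be corrected without
the integral in Eq.~\ref{eq:J}, at the price of one approximation.
Suppose that $M$ and $Q$ respond linearly and independently, with the
susceptibilities of the planar slab,
$\chi_M=(1-1/\epsilon)Aw/4\pi$ and $\chi_Q=\chi_Mw^2/3$. Let
$t=1-4\pi\chi_M/v$. Completing the square shows that the last term of
Eq.~\ref{eq:gap} changes the averages to
$\langle M\rangle_{\rm 3D}=\langle M\rangle/t$ and
$\langle Q\rangle_{\rm 3D}=\langle Q\rangle-2\pi q\chi_Q/v$. Up to a
constant independent of the solute,
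\begin{equation}
J\approx\frac{2\pi}{v}\Big[q\langle Q\rangle_{\rm 3D}
-t\langle M\rangle_{\rm 3D}^2\Big]
+\frac{\epsilon-1}{\epsilon}\,\frac{\pi q^2w^3}{6AL_z^2}.
\label{eq:Jlin}
\end{equation}
For a point charge on the midplane, $\langle M\rangle=0$ and
$\langle Q\rangle=Q_{\rm neut}+(1-1/\epsilon)qw^2/4$, where
$Q_{\rm neut}$ is the value for a neutral solute. Then $-J$ reproduces
the entire $L_z$ dependence of Eq.~\ref{eq:CG}, with
$\Delta\phi_{\rm neut}=-2\pi Q_{\rm neut}/v$.

\section{Discussion}
\label{sec:discussion}

Equation~\ref{eq:main} explains both the success and the failure of a
position-independent correction. A charged periodic slab carries a
field $2\pi q/A$ at its surface that is absent at infinite dilution.
Inside the liquid, moving the ion by $\delta z$ changes $\mu$ by only
$q\,\delta z/\epsilon$, and this field does little work. A bare ion in
the vapor feels it fully. In between, the work depends on how much
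screening charge the solvent carries along, and the cell's dipole
records that amount. The result also shows that the model charge
schemes used for solids \cite{Komsa,Vinichenko,Freysoldt} remain
accurate to $O(L^{-3})$ under arbitrary local reconstruction, provided
the model reproduces $\mu$.

Our bounds hold for the model of Sec.~\ref{sec:model}. That a
molecular liquid behaves as a continuum outside the core remains a
physical assumption, as in Refs.~\onlinecite{HM} and~\onlinecite{CG}.
The bounds are also useful only if the disturbance fits well inside
the cell. Water fingers can reach 2.8\,nm before breaking
\cite{Loche}, and describing that stage would need a cell several
times as wide.

We have also neglected the electrostatic effects of roughness and
finite interfacial width outside the core. If these extend over a
height $\delta$, dimensional analysis suggests an error of order
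$2\pi q^2\delta/\epsilon A$, or $0.05\,\kT$ per \AA{} for the cell
considered above. This is an estimate, not a bound.

For a conducting liquid, arbitrary roughness can be handled
rigorously. Let a point charge sit at $\mbf r_0$ above a periodic
surface of any shape, at a height $H$ over its lowest point. Apply the
compensating field, so that the total field vanishes far above the
slab. The charge's interaction with its replicas is then
$\frac12q^2\sum_{\mbf b\ne0}G(\mbf r_0,\mbf r_0+\mbf b)$, where $G$ is
the Dirichlet Green's function of the vapor region. By the maximum
principle, $G$ lies between zero and its value for the half space
above the lowest point, $b^{-1}-(b^2+4H^2)^{-1/2}\le2H^2/b^3$. The
interaction is thus at most $c_3q^2H^2/L^3$, however far the meniscus
extends.

A further limit on cell size comes from the instability of charged
liquid surfaces \cite{LL}. On a conductor, a field $E$ reduces the
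stiffness of a capillary mode from $\gamma k^2$ to
$\gamma k^2-E^2k/4\pi$. For $E=2\pi q/A$ and $k=2\pi/L$, the
fractional reduction is $q^2/2\gamma L^3$. With the values used above
this is 0.06 at $L=31.1$\,\AA, but 0.96 at $L=12.4$\,\AA, consistent
with the instabilities that CG encountered at that width.
Section~\ref{sec:capillary} requires this number to be small. The
compensating field nearly eliminates it on the upper face but roughly
quadruples it on the lower one.

\section{Conclusions}

We have derived a finite size correction for an ion in the liquid, in
the vapor, or crossing a locally deformed interface. Beyond the cell
geometry and dielectric constant, its lateral part requires only the
mean dipole of the cell (Eq.~\ref{eq:DF}). For a planar continuum
outside the core, the remaining error is bounded at order $L^{-3}$,
for any local structure and any local nonlinearity
(Eq.~\ref{eq:main}). With capillary waves, the correction applies to
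the intrinsic profile, up to a capillary term of order $L^{-2}$. A
direct test would be to record $M$ in each umbrella sampling window at
two lateral cell sizes, and compare the corrected intrinsic profiles.

\appendix

\section{Green's function of the periodic slab}
\label{app:green}

Let $\bar{\mbf r}'$ be the mirror image of $\mbf r'$ in the plane
$z=0$. For source and field points on either side, the image solution
for a semi-infinite liquid is
\begin{equation}
G_\infty=\frac{g_+}{\alpha_+^2}
+\frac{g_-}{\alpha_-^2\,\eb(z)\eb(z')},\qquad
g_\pm=\frac12\Big(\frac1{|\mbf r-\mbf r'|}
\pm\frac1{|\mbf r-\bar{\mbf r}'|}\Big).
\label{eq:Ginf}
\end{equation}
About a point on the interface, $g_+$ and $g_-$ contain the even and
odd harmonics respectively. Thus
$G_\infty=\sum r_<^\ell r_>^{-\ell-1}Y_{\ell m}Y_{\ell m}'$, and
$K_\infty=0$ for $\nu=1$. For two points in the same phase,
\begin{equation}
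G_\infty=\frac1{\eb(z)}\Big(\frac1{|\mbf r-\mbf r'|}
-\frac{a\,{\rm sgn}\,z}{|\mbf r-\bar{\mbf r}'|}\Big).
\label{eq:Gsame}
\end{equation}
Let $G_\psi$ be Eq.~\ref{eq:Ginf} with $1/r$ replaced by $\psi$. We
compare it with $G_L$ one lateral Fourier component at a time.

For $\mbf k=0$, the functions $g_+$ and $g_-$ become
$-(2\pi/A)\max(|z|,|z'|)$ and
$(2\pi/A)\,{\rm sgn}(zz')\min(|z|,|z'|)$. Substitution gives the
lateral average of $G_\psi$ as
$(2\pi/A)[a(\zeta+\zeta')-|\zeta-\zeta'|]$.

The lateral average of $G_L$ has equal and opposite fields on the two
sides of the slab. It is therefore $(2\pi/A)[c-|\zeta-\zeta'|]$, where
$\zeta=z+w(1-1/\epsilon)$ below the slab. By Eq.~\ref{eq:psi}, a cell
with unit charge and dipole $M$ has potential
$\mp(2\pi/A)(z+w/2-M)$ far above and far below. Matching both sides
gives
\begin{equation}
c=-\frac w2\,\frac{\epsilon-1}{\epsilon},\qquad
M=\zeta'+\frac{w}{2\epsilon}.
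\end{equation}
Integrating the second relation against $\tilde\rho$ proves
Eq.~\ref{eq:mu}.

For $\mbf k\ne0$ and $z,z'>-w$, the difference $G_L-G_\psi$ is
symmetric, has no sources, and decays into the upper vapor. It is thus
a multiple of $y_k(z)y_k(z')$, where $y_k=\cosh kz-\sinh(kz)/\eb$. The
multiple follows from the reflection coefficients seen from the vapor.
These are $-a$ for the half space and, summing the image series,
$-a(1-e^{-2kw})/(1-a^2e^{-2kw})$ for the slab. Altogether,
\begin{equation}
G_L=G_\psi+\frac{2\pi}{A}[c-a(\zeta+\zeta')]
+\frac{2\pi}{A}\sum_{\mbf k\ne0}
\frac{a(1-a^2)\,y_k(z)y_k(z')}{k\,(e^{2kw}-a^2)}\,
e^{i\mbf k\cdot(\mbf r-\mbf r')}.
\label{eq:GL}
\end{equation}

For the comparison with bulk we measure $z$ from the midplane. Summing
reflections from both faces gives, inside the liquid,
\begin{equation}
G_L=\frac{\psi}{\epsilon}+\frac{2\pi c}{A}
+\frac{4\pi a}{\epsilon A}\sum_{\mbf k\ne0}
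\frac{e^{i\mbf k\cdot(\mbf r-\mbf r')}}{k}
\Big[\frac{\cosh kz\cosh kz'}{e^{kw}-a}
+\frac{\sinh kz\sinh kz'}{e^{kw}+a}\Big].
\label{eq:Gmid}
\end{equation}

\section{Bounding the lattice sums}
\label{app:bounds}

Consider two spheres of radius $R$ in vacuum, a distance $d$ apart.
With the polar axis along their line of centers, the standard
two-center expansion \cite{Stone} couples $p_{\ell m}$ on one to
$p_{\ell'm}$ on the other with a coefficient of magnitude
\begin{equation}
\frac{(\ell+\ell')!\;(R/d)^{\ell+\ell'+1}}
{\sqrt{(\ell+m)!\,(\ell-m)!\,(\ell'+m)!\,(\ell'-m)!}}
\le\binom{\ell+\ell'}{\ell}\Big(\frac Rd\Big)^{\ell+\ell'+1}.
\end{equation}
Rotating the axis does not change the norm of an $(\ell,\ell')$ block.
The terms of order $n=\ell+\ell'$ connect each $\ell$ to a single
$\ell'$, so their norm is that of their largest block. This is $R/d$
for $n=0$ and at most $2^{n-1}(R/d)^{n+1}$ for $n\ge1$. All orders
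$n\ge2$ together have norm at most
\begin{equation}
\frac{2(R/d)^3}{1-2R/d}.
\label{eq:pair}
\end{equation}
For $\nu=2$, $K_\infty$ couples the core to its own image at
$d\ge4R$, so $\|K_\infty\|\le\frac14+\frac1{16}+\frac1{16}=\frac38$.

By Eq.~\ref{eq:psi}, $G_\psi-G_\infty$ is a constant plus a sum over
replicas. We keep the orders $n\le1$ explicitly. Their lateral dipole
terms cancel between $\mbf b$ and $-\mbf b$. What is left, together
with the second term of Eq.~\ref{eq:GL}, is the first-order Taylor
expansion of a symmetric kernel about $z=z'=z_c$. By
Eqs.~\ref{eq:Phi} and~\ref{eq:Gsame}, this kernel has diagonal
$\Gamma(z)$. Its derivative in either argument is therefore
$\frac12\,\dd\Gamma/\dd\zeta=-a\Phi'(2|z|)$. These are the explicit
terms of Eq.~\ref{eq:split}.

For $\nu=1$, the vacuum lattice kernel is invariant under reflection
of both points in $z=0$, so it does not mix even and odd harmonics. By
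Eqs.~\ref{eq:basis} and~\ref{eq:Ginf}, the matrix of
$G_\psi-G_\infty$ in the basis $Y_{\ell m}$ then equals the vacuum
matrix. This is why $\epsilon$ drops out of the bound. For $\nu=2$,
Eq.~\ref{eq:Gsame} gives the vacuum lattice and a mirror lattice of
relative strength $a$, both with $d\ge b$. Summing Eq.~\ref{eq:pair}
over $\mbf b\ne0$ gives the first term of $\kappa$.

It remains to bound the last sum in Eq.~\ref{eq:GL}. In vacuum, the
part of $e^{k(\pm z+ix)}$ of degree $\ell$ is
$k^\ell(\pm z+ix)^\ell/\ell!$. Its mean square modulus on the sphere
is $(2kR)^{2\ell}/(2\ell+1)!$. The amplitudes $f_{\ell m}$ of this
function therefore have squared norm
\begin{equation}
N_k=R\sum_\ell\frac{(2kR)^{2\ell}}{(2\ell)!}=R\cosh2kR,
\end{equation}
which is the sum of the squared norms of its even and odd parts.

The squared norm of $y_ke^{i\mbf k\cdot\mbf r}$ is then at most
$\alpha_+^2N_k=N_k/(1-a)$ on the interface, and at most $N_k$ in the
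vapor. In the liquid,
$y_k=(\epsilon+1)(e^{-kz}+ae^{kz})/2\epsilon$ and $|z_c|\le w/2$,
which gives at most $4N_k\cosh^2(kw/2)/(1-a^2)$. This last bound
exceeds the other two. Each wavevector thus contributes a norm of at
most
\begin{equation}
\frac{2\pi}{Ak}\,\frac{4N_k\cosh^2(kw/2)}{e^{2kw}-1}
\le\frac{4\pi}{Ak}\,\frac{N_k}{e^{kw}-1},
\end{equation}
and the sum is $\kappa_w$. The right side also bounds each term of the
sum in Eq.~\ref{eq:Gmid}, because the squared norms of its even and
odd functions add up to $\epsilon N_k$.

\section{Capillary fluctuations outside the core}
\label{app:cap}

Let $\tau$ be the periodic solution of $-\nabla^2\tau=1/A$ outside the
rim, with $\tau=0$ on it. The covariance of $\eta$ is $\kT/\gamma$
times the Dirichlet Green's function, so
$\sigma_L^2=(\kT/\gamma A)\int\tau$. Let $G_2$ be the periodic
solution of $-\nabla^2G_2=\delta-1/A$ with zero mean. For a square
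cell \cite{Hasimoto},
\begin{equation}
G_2=\frac1{2\pi}\Big[\ln\frac Lr-1.3105\Big]+\frac{r^2}{4A}
+O(r^4/L^4).
\end{equation}
Write $\bar G_2$ for its mean on the rim. The function $\tau+G_2$ is
harmonic, so by the maximum principle it equals
$\bar G_2+O(R^4/L^4)$ everywhere. Since $G_2$ has zero mean,
\begin{equation}
\frac1A\int\tau=\bar G_2+\frac1A\int_{r<R}(G_2-\bar G_2)
+O(R^4/L^4)=\bar G_2+O(R^2/L^2).
\end{equation}
This gives the variance in Eq.~\ref{eq:conv}.

In the infinite plane, the rim profile $g=\sum g_me^{im\theta}$ has
energy $\pi\gamma\sum|m||g_m|^2$. The periodic energy is bounded above
by requiring the extension of $g$ to vanish beyond $r=L/2$. It is
bounded below by minimizing over the annulus $R<r<L/2$ alone. With
$s=2R/L$, these choices multiply the $m$th term by
$(1+s^{2|m|})/(1-s^{2|m|})$ and by its inverse. The fractional change
is at most $2s^2/(1-s^2)=8R^2/(L^2-4R^2)$.

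Finally, Green's identity gives
$A^{-1}\int h_g=\oint(G_2\,\partial_rh_g-h_g\,\partial_rG_2)$. Both
$h_g$ and $\partial_rh_g$ have zero mean on the rim, so only the
anisotropic part of $G_2$ contributes. The integral is therefore
$O(R^4/L^4)$ for each $g$, and $\mathcal V$ remains bounded as $L$
grows.

\end{document}
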